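# A short proof of sequential soliton resolution at type II blow-up for the energy-critical wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Jia's theorem on soliton resolution along a sequence of times for nonradial type II blow-up solutions of the focusing energy-critical wave equation in dimensions 3, 4 and 5. We obtain the stronger form due to Duyckaerts, Jia, Kenig and Merle, in which the error tends to zero in the energy space. The proof uses no profile decomposition for the wave equation, no nonlinear profiles, and no estimate of the energy flux through the light cone.

## 1. Introduction

Let $d\in\{3,4,5\}$, $\alpha=\frac{d-2}{2}$, $p=\frac{d+2}{d-2}$, $2^*=p+1$ and $f(u)=|u|^{p-1}u$. We consider real solutions of

$$\Box u:=\partial_t^2u-\Delta u=f(u),\qquad x\in\mathbb R^d. \tag{1.1}$$

Write $\vec u=(u,\partial_tu)$, $\partial u=(\partial_tu,\nabla u)$, $\mathcal H=\dot H^1\times L^2$ and $S(I)=L^p(I;L^{2p}(\mathbb R^d))$. A *solution on $I$* satisfies $\vec u\in C(I;\mathcal H)$ and $u\in S(I')$ for every compact $I'\subset I$. A *free wave* is a finite-energy solution of $\Box W=0$.

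Put $A(y)=\mathrm{Id}-y\otimes y$. A *soliton* is a travelling wave

$$Q_\ell(x,t)=Q\big(A(\ell)^{-1/2}(x-\ell t)\big),\qquad |\ell|<1,\quad 0\ne Q\in\dot H^1,\quad -\Delta Q=f(Q).$$

Sequences of scales and centres $(\lambda_n^j,c_n^j)$ are *orthogonal* if

$$\frac{\lambda_n^j}{\lambda_n^k}+\frac{\lambda_n^k}{\lambda_n^j}+\frac{|c_n^j-c_n^k|}{\lambda_n^j}\to\infty\qquad(j\neq k).$$

As in [J, Theorem 7.1], we reverse time so that blow-up occurs as $t\downarrow0$.

**Theorem.** *Let $u$ be a solution on $(0,T]$ with $\sup_t\|\vec u(t)\|_{\mathcal H}<\infty$. Then the singular set*

$$\mathcal S=\{x_*:\ \|\mathbf 1_{B_\varepsilon(x_*)}u\|_{S((0,\varepsilon))}=\infty\ \text{ for all }\varepsilon\in(0,T)\}$$

*is finite. For each $x_*\in\mathcal S$ there are $J\ge1$, $r_*>0$, $\beta\in(0,1)$, $\vec v_0\in\mathcal H$, times $t_n\downarrow0$, solitons $Q^j_{\ell_j}$ and orthogonal parameters $(\lambda_n^j,c_n^j)$, $1\le j\le J$, such that*

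$$\frac{\lambda_n^j}{t_n}\to0,\qquad |c_n^j-x_*|<\beta t_n,\qquad \frac{c_n^j-x_*}{t_n}\to\ell_j,$$

*and, on $B_{r_*}(x_*)$,*

$$\vec u(t_n)=\vec v_0+\sum_{j=1}^J\Big((\lambda_n^j)^{-\alpha}Q^j_{\ell_j},\ (\lambda_n^j)^{-\alpha-1}\partial_tQ^j_{\ell_j}\Big)\Big(\frac{x-c_n^j}{\lambda_n^j},0\Big)+\vec\epsilon_n,\qquad \|\vec\epsilon_n\|_{\mathcal H}\to0. \tag{1.2}$$

For blow-up as $t\uparrow T_+$, apply the theorem to $u(x,T_+-t)$. Time reversal turns $Q_\ell$ into $Q_{-\ell}$, so the velocities become $\lim (x_*-c_n^j)/(T_+-t_n)$. The formula for $\ell_j$ in [J, Theorem 1.1] is to be read with this sign and centring.

### Previous results

Jia [J] proved (1.2) with a weaker conclusion on the error. He showed that three quantities tend to zero: the $S(\mathbb R)$ norm of the free evolution of $\vec\epsilon_n$, the energy of $\vec\epsilon_n$ outside a thin annulus at the light cone, and the $L^2$ norm of its tangential gradient. All three are controlled by $\|\vec\epsilon_n\|_{\mathcal H}$, so the theorem above contains his.

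Duyckaerts, Jia, Kenig and Merle [DJKM] proved (1.2) as stated, together with its analogue for global solutions. For global solutions in dimension three, Chen, Holmer and Shen [CHS] recently obtained resolution along a subsequence of any prescribed sequence of times. We do not treat global solutions.

The only proof of the blow-up statement known to us is that of [J, DJKM]. It has five stages.

1. A trace theorem bounds the energy flux through the cone. This gives a quantitative Morawetz estimate, and the maximal function selects good times.
2. The Bahouri–Gérard decomposition [BG], nonlinear profiles and localized approximation arguments give a preliminary decomposition. The profiles are identified using rigidity results from [KM, DKM2].
3. A virial identity is integrated between two sequences of such times. A third sequence is selected, and the decomposition is repeated.
4. Profiles coming from time infinity are excluded by a geometric case analysis and further nonlinear approximation.
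5. In [DJKM], a channel of energy argument gives convergence in $\mathcal H$.

### What is new

The statement is known, and our contribution is the proof. There are four simplifications.

* **No flux estimate.** We subtract the multiplier identities of the regular part from those of $u$. The differences are supported in the cone, so no boundary term appears.
* **One choice of times.** We add the Morawetz and virial functionals and take a penalized maximum of the sum. The decomposition is then performed once.
* **No wave profiles.** At these times every rescaled weak limit solves an elliptic equation, by passage to the limit in distributions. Concentration-compactness for the Sobolev embedding is therefore enough.
* **One inequality replaces stage 4.** The Gagliardo–Nirenberg inequality on spheres and hyperplanes bounds potential energy by tangential derivatives. It gives Strichartz smallness of the remainder directly. It also gives short proofs of the two rigidity statements, which we include.

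Several ideas are retained from earlier work. The regular part comes from [DKM1]. Self-similar variables and the exclusion of self-similar solutions by unique continuation follow [KM]. The Morawetz weight is that of [J, DJKM], who adapted it from wave maps (see [T, ST]). The use of the virial identity goes back to [JiK], and the final propagation argument is the channel of energy idea of [DJKM]. The penalization is the one in Ekeland's variational principle [E]. A three-dimensional inequality of the type in Lemma 3 also appears in [CHS, (4.18)].

### Results used without proof

Besides textbook facts (the Sobolev, Hardy, Gagliardo–Nirenberg and Calderón–Zygmund inequalities, Rellich's theorem, and stereographic projection), we use three general results.

**(A) Strichartz estimates and local theory** [GV, KT; KM, Section 2]. If $2<m\le\infty$, $\frac1m+\frac d\nu=\alpha$ and $\tau\in I$, then

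$$\|Z\|_{L^m(I;L^\nu)}+\|\vec Z\|_{L^\infty(I;\mathcal H)}\le C\big(\|\vec Z(\tau)\|_{\mathcal H}+\|\Box Z\|_{L^1(I;L^2)}\big).$$

The case $m=p$ is the $S$ norm. Equation (1.1) is locally well posed in $\mathcal H$, and small data give global solutions. The linear and nonlinear equations both have finite speed of propagation.

**(B) Concentration-compactness in $\dot H^1$** [S, G]. Let $(h_n)$ be bounded in $\dot H^1(\mathbb R^d)$. Along a subsequence there are orthogonal parameters $(\mu_n^j,y_n^j)$ and an at most countable, possibly empty, family of nonzero $\psi^j\in\dot H^1$ such that

$$(\mu_n^j)^\alpha h_n(y_n^j+\mu_n^j\,\cdot)\rightharpoonup\psi^j,\qquad \sum_j\|\nabla\psi^j\|_2^2<\infty,\qquad \|h_n\|_{2^*}^{2^*}\to\sum_j\|\psi^j\|_{2^*}^{2^*}.$$

**(C) Unique continuation** [JeK]. Suppose that $Q\in W^{2,2d/(d+2)}_{\rm loc}(\mathbb R^d)$ and $|\Delta Q|\le P|Q|$ with $P\in L^{d/2}_{\rm loc}$. If $Q$ vanishes on a nonempty open set, then $Q=0$.

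Throughout, $B$ is the open unit ball, and functions in $H_0^1(B)$ are extended by zero. We write $\nabla_{\!\top}$ for the part of the gradient tangent to spheres about the origin. On $B$,

$$A(y)\nabla g\cdot\nabla g=(1-|y|^2)(\partial_rg)^2+|\nabla_{\!\top}g|^2. \tag{1.3}$$

Thus $\langle g,h\rangle_A=\int_BA(y)\nabla g\cdot\nabla h\,dy$ is a nonnegative bounded bilinear form on $\dot H^1$.

## 2. The regular part

This section is standard and is included for completeness.

**Lemma 1.** *There is $\eta>0$ with the following property. Let $u,v$ be solutions on $I=[\tau,\tau']$. Let $W$ be a free wave with $\vec W(\tau)=\vec u(\tau)-\vec v(\tau)$ on an open set $G$, and put $G_t=\{x:\overline{B_{t-\tau}(x)}\subset G\}$ for $t>\tau$. If $\|v\|_{S(I)}\le\eta$ and $\|W\|_{S(I)}\le\eta$, then*

$$\|\mathbf 1_{G_t}(u-v)\|_{S(I)}+\|\partial(u-v-W)(\tau')\|_{L^2(G_{\tau'})}\le C\|W\|_{S(I)}.$$

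*Proof.* Let $\Box Z=\mathbf 1_{G_t}(f(u)-f(v))$ with $\vec Z(\tau)=0$. By linear finite speed of propagation, $u-v=W+Z$ for $x\in G_t$. Let $X(t')=\|\mathbf 1_{G_t}(u-v)\|_{S([\tau,t'])}$. By (A) and Hölder's inequality,

$$\|Z\|_{S([\tau,t'])}+\|\vec Z(t')\|_{\mathcal H}\le C\big(\eta^{p-1}+X(t')^{p-1}\big)X(t').$$

Hence $X\le\|W\|_{S(I)}+C(\eta^{p-1}+X^{p-1})X$. Since $X$ is continuous and $X(\tau)=0$, we get $X\le2\|W\|_{S(I)}$ if $\eta$ is small. Both bounds follow. ∎

**Lemma 2.** *Let $u$ be as in the Theorem. There are a finite set $\Sigma\supset\mathcal S$ and a solution $v$ on some $[0,\delta]$, with $\|v\|_{S([0,\delta])}\le\eta$, such that $u=v$ wherever $0<t\le\delta$ and $\operatorname{dist}(x,\Sigma)>t$.*

*Proof.* Call $x_0$ regular if, for some $r>0$, $u$ agrees on $B_r(x_0)\times(0,r)$ with a solution defined on $[0,r]$. Let $\Sigma$ be the set of the remaining points. Clearly $\mathcal S\subset\Sigma$.

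Suppose that $\int_{B_{3t}(x_0)}(|\partial u|^2+|u|^{2^*})(t)\,dx\le\eta_1$ for some $t$, where $\eta_1=\eta_1(d)$ is small. Multiply $\vec u(t)$ by a standard cutoff equal to $1$ on $B_{2t}(x_0)$ and supported in $B_{3t}(x_0)$. The resulting data are small. Their global solution agrees with $u$ on $B_t(x_0)\times(0,t)$, so $x_0$ is regular. Thus at points of $\Sigma$ the integral exceeds $\eta_1$ for every $t$. Since $\vec u$ is bounded, $\Sigma$ is finite.

As $t\downarrow0$, $\vec u(t)$ converges in $H^1\times L^2$ locally on $\mathbb R^d\setminus\Sigma$. Being bounded, it has a weak limit $\vec v_0\in\mathcal H$. Let $v$ be the solution with $\vec v(0)=\vec v_0$, and take $\delta$ so small that $\|v\|_{S([0,\delta])}\le\eta$.

Let $G$ be a ball whose closure misses $\Sigma$, and let $\zeta\in C_c^\infty(\mathbb R^d\setminus\Sigma)$ equal $1$ on $G$. Then $\zeta(\vec u-\vec v)(\tau)\to0$ in $\mathcal H$ as $\tau\downarrow 0$. Apply Lemma 1 on $[\tau,\delta]$ with these data for $W$, and let $\tau\downarrow0$. We obtain $u(x,t)=v(x,t)$ wherever $\overline{B_t(x)}\subset G$. Since $G$ is arbitrary, the lemma follows. ∎

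In particular $\mathcal S$ is finite. Fix $x_*\in\mathcal S$ and translate it to $0$. Choose $r_*$ with $\Sigma\cap B_{3r_*}=\{0\}$, and decrease $\delta$ so that $\delta<r_*$. Then $u=v$ near $|x|=r_*$. Hence $v+\mathbf 1_{B_{r_*}}(u-v)$ is a bounded solution on $(0,\delta]$ that agrees with $u$ on $B_{r_*}$. Replacing $u$ by it, we assume from now on that

$$u=v\qquad\text{for }|x|>t,\quad 0<t\le\delta. \tag{2.1}$$

## 3. A slice inequality and two elliptic lemmas

Let $q=\frac{2(d-1)}{d-2}=\frac{2^*}{2}+1$ and write $x=(x_1,x')$.

**Lemma 3.** *Let $g\in\dot H^1(\mathbb R^d)$. For almost all $r>0$ and $x_1\in\mathbb R$,*

$$\int_{|x|=r}|g|^{2^*}\le C\|g\|_{L^q(|x|=r)}^{2^*-2}\int_{|x|=r}\Big(|\nabla_{\!\top}g|^2+\frac{g^2}{r^2}\Big), \tag{3.1}$$

$$\int|g|^{2^*}dx'\le C\|g(x_1,\cdot)\|_{L^q}^{2^*-2}\int|\nabla_{x'}g|^2dx'. \tag{3.2}$$

*Both $L^q$ norms are at most $C\|\nabla g\|_2$. The second is continuous in $x_1$ and tends to zero at infinity. If $g\in H_0^1(B)$, the first tends to zero as $r\uparrow1$.*

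*Proof.* The two inequalities are the Gagliardo–Nirenberg inequality in dimension $d-1$. For $d=4,5$ they follow from Hölder's inequality and Sobolev's embedding into $L^{2(d-1)/(d-3)}$. For $d=3$, apply the two-dimensional $L^1$ Sobolev inequality to $g^3$.

For $g\in C_c^\infty$, integration of the derivative of $|g|^q$ along rays gives

$$\int_{|x|=r}|g|^q\le q\int_{|x|>r}|g|^{2^*/2}|\nabla g|\le C\|\nabla g\|_2^q .$$

Integration in $x_1$ gives the same bound on hyperplanes. These inequalities extend to $\dot H^1$ by density, and the remaining assertions follow. ∎

**Lemma 4 (travelling profiles).** *Let $|\ell|\le1$, and let $0\neq\psi\in\dot H^1$ solve $-\operatorname{div}(A(\ell)\nabla\psi)=f(\psi)$. Then $|\ell|<1$, $\psi=Q_\ell(\cdot,0)$ for a soliton $Q_\ell$, and*

$$\int A(\ell)\nabla\psi\cdot\nabla\psi=\int|\psi|^{2^*},\qquad \|\nabla\psi\|_2\ge c_d>0. \tag{3.3}$$

*Proof.* Rotate so that $\ell$ is parallel to $e_1$. Testing the equation with $\psi$ gives the identity in (3.3). By Lemma 3,

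$$\|\nabla_{x'}\psi\|_2^2\le\int|\psi|^{2^*}\le C\|\nabla\psi\|_2^{2^*-2}\|\nabla_{x'}\psi\|_2^2 .$$

The middle term is positive, so $\nabla_{x'}\psi\ne0$ and the lower bound follows.

Suppose $|\ell|=1$. The equation is then $-\Delta_{x'}\psi=f(\psi)$. Test it with $\theta(x_1)\psi_k$, where $\theta$ and $\psi_k$ are smooth and compactly supported and $\psi_k\to\psi$ in $\dot H^1$. We get

$$\int|\nabla_{x'}\psi|^2dx'=\int|\psi|^{2^*}dx'\qquad\text{for almost every }x_1.$$

By (3.2), there is $c>0$ such that $\|\psi(x_1,\cdot)\|_{L^q}$ is almost everywhere either $0$ or at least $c$. This function is continuous and tends to zero at infinity, so it vanishes identically. This contradicts $\psi\ne0$.

Hence $|\ell|<1$, and $Q=\psi\circ A(\ell)^{1/2}$ solves $-\Delta Q=f(Q)$. ∎

With $A=A(y)$ and $\kappa=\frac{d(d-2)}4$, define

$$Lg=-\operatorname{div}(A\nabla g)-y\cdot\nabla g+\kappa g.$$

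For $0<\varepsilon\le1$ let $\rho=(1+\varepsilon^2-|y|^2)^{-1/2}$. This weight is smooth near $\overline B$, and $2^{-1/2}\le\rho\le\varepsilon^{-1}$ on $B$. Since $\nabla\rho=\rho^3y$,

$$\rho+y\cdot\nabla\rho=(1+\varepsilon^2)\rho^3,\qquad A\nabla\rho-\rho y=-\varepsilon^2\rho^3y. \tag{3.4}$$

**Lemma 5 (no self-similar profile).** *If $\psi\in H_0^1(B)$ and $L\psi=f(\psi)$ in $B$, then $\psi=0$.*

*Proof.* Let $z=\sqrt{1-|y|^2}$. Hardy's inequality at the boundary gives $\psi/z^2\in L^2(B)$. Test the equation with $\rho\psi$ and use (3.4):

$$\int_B\rho\,(A\nabla\psi\cdot\nabla\psi+\kappa\psi^2)=\int_B\rho|\psi|^{2^*}+\int_B\varepsilon^2\rho^3\psi\,y\cdot\nabla\psi .$$

The last integral is bounded uniformly in $\varepsilon$, because $\varepsilon^2\rho^3\le\rho\le z^{-2}$. By Lemma 3 and (1.3), there is $r_0<1$ such that

$$\int_{|y|=r}(A\nabla\psi\cdot\nabla\psi+\kappa\psi^2)\ge2\int_{|y|=r}|\psi|^{2^*}\qquad\text{for almost every }r\in(r_0,1).$$

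As $\rho$ is radial, it follows that

$$\int_{B\setminus B_{r_0}}\rho|\psi|^{2^*}\le\int_{B_{r_0}}\rho|\psi|^{2^*}+C.$$

Letting $\varepsilon\to0$, we obtain

$$\int_B|\psi|^{2^*}\frac{dy}{z}<\infty. \tag{3.5}$$

Identify $B$ with the upper hemisphere of $\mathbb S^d$ by $y\mapsto(y,z)$. In these coordinates the round metric has inverse $A$ and volume element $dy/z$. Therefore

$$\Delta_{\mathbb S^d}\,g=z\operatorname{div}(z^{-1}A\nabla g)=\operatorname{div}(A\nabla g)+y\cdot\nabla g,$$

and $L=-\Delta_{\mathbb S^d}+\kappa$ is the conformal Laplacian. Extend $\psi$ by zero to $\mathbb S^d$. By (3.5), $\psi\in L^{2^*}(\mathbb S^d)$.

We claim that $L\psi=f(\psi)$ in distributions on the whole sphere. Let $\zeta\in C^\infty(\mathbb S^d)$. Test the equation with $\theta(z/\gamma)\zeta$, where $\theta$ is smooth, vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$. The set $\{y\in B:z<\gamma\}$ has Lebesgue measure $O(\gamma^2)$. So the terms containing a derivative of $\theta$ are bounded by

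$$\frac C{\gamma^2}\int_{z<\gamma}|\psi|\frac{dy}z\le\frac C\gamma\int_{z<\gamma}\frac{|\psi|}{z^2}\,dy\le C\Big\|\frac\psi{z^2}\Big\|_{L^2(z<\gamma)}.$$

This tends to zero as $\gamma\to0$, which proves the claim.

Now project stereographically from the south pole, setting

$$Q(\xi)=\Big(\frac2{1+|\xi|^2}\Big)^\alpha\psi\Big(\frac{2\xi}{1+|\xi|^2},\frac{1-|\xi|^2}{1+|\xi|^2}\Big).$$

Then $Q\in L^{2^*}(\mathbb R^d)$ is supported in $\overline B$, and $-\Delta Q=f(Q)$ by conformal covariance. Since $f(Q)\in L^{2d/(d+2)}$, we have $Q\in W^{2,2d/(d+2)}$. Also $|Q|^{p-1}\in L^{d/2}$. By (C), $Q=0$. ∎

## 4. Choosing the times

Let $y=x/t$ and $s=\log t$, and write

$$u=t^{-\alpha}w(y,s),\qquad v=t^{-\alpha}\tilde w(y,s),\qquad b=w-\tilde w .$$

Both $w$ and $\tilde w$ solve

$$w_{ss}-2y\cdot\nabla w_s-(d-1)w_s+Lw=f(w). \tag{4.1}$$

By (2.1), $b(s)\in H_0^1(B)$. Since $\vec u$ is bounded and $\vec v$ is continuous at $t=0$, on each fixed ball $B_R$ we have

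$$\|(w,w_s)\|_{H^1\times L^2(B_R)}\le C_R,\qquad \|(\tilde w,\tilde w_s)\|_{H^1\times L^2(B_R)}\to0\quad(s\to-\infty). \tag{4.2}$$

**Lemma 6.** *There are $s_n\to-\infty$ such that, with $h_n=b(s_n)$,*

$$\|b_s(s_n)\|_2^2+\sup_{0<\tau\le1}\frac1\tau\int_{s_n}^{s_n+\tau}\|b_s\|_2^2\,ds\to0, \tag{4.3}$$

$$\langle h_n,h_n\rangle_A-\|h_n\|_{2^*}^{2^*}\le C\|h_n\|_2+o(1). \tag{4.4}$$

*Proof.* Multiply (4.1) by $\rho w_s$, using (3.4), and separately by $w$. Near $\overline B$ this gives

$$\partial_s\mathcal E[w]-\operatorname{div}\big(\rho w_s(yw_s+A\nabla w)\big)=-\mathcal R[w],$$

$$\partial_s(ww_s)-\operatorname{div}\big(w(2yw_s+A\nabla w)\big)=-\mathcal N[w],$$

where

$$\begin{aligned}
\mathcal E[w]&=\rho\Big(\tfrac12w_s^2+\tfrac12A\nabla w\cdot\nabla w+\tfrac\kappa2w^2-\tfrac1{2^*}|w|^{2^*}\Big),\\
\mathcal R[w]&=\rho^3\big((1+\varepsilon^2)w_s^2-\varepsilon^2w_s\,y\cdot\nabla w\big),\\
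\mathcal N[w]&=A\nabla w\cdot\nabla w-|w|^{2^*}+w_s\big(2y\cdot\nabla w+(d+1)w-w_s\big)+w(\kappa w-y\cdot\nabla w).
\end{aligned}$$

These identities hold in distributions. Indeed, $u\in S$ locally in time, so the spatial mollifications of $u$ solve (1.1) up to an error tending to zero in $L^1_{\rm loc}L^2$, and we may pass to the limit.

On $B$, the bounds on $\rho$ give

$$\mathcal R[w]\ge\tfrac12\rho^3\big(w_s^2-\varepsilon^4|\nabla w|^2\big)\ge\tfrac16w_s^2-\varepsilon|\nabla w|^2 .$$

The function $V(s)=\int_B\mathcal N[w]\,dy$ is continuous and bounded.

Take $\varepsilon=n^{-2}$ and define

$$H_n(s)=-\int_B\Big(n\big(\mathcal E[w]-\mathcal E[\tilde w]\big)+ww_s-\tilde w\tilde w_s\Big)dy .$$

By (4.2), $M_n=\sup_s|H_n(s)|$ is finite for each $n$. Subtract the identities for $\tilde w$ from those for $w$. All differences are supported in $\overline B$, so the divergences disappear when we integrate against a cutoff equal to $1$ near $\overline B$. Hence $H_n$ is $C^1$, and

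$$H_n'=\int_B\Big(n\big(\mathcal R[w]-\mathcal R[\tilde w]\big)+\mathcal N[w]-\mathcal N[\tilde w]\Big)dy.$$

For fixed $n$, the terms in $\tilde w$ tend to zero as $s\to-\infty$. So there is $\sigma_n\le\min(-n,\log\delta)$ such that

$$H_n'(s)\ge\frac n6\|w_s\|_{L^2(B)}^2+V(s)-\frac Cn\qquad(s\le\sigma_n),$$

with $C$ independent of $n$.

Put $\sigma_n^*=\sigma_n-1-2nM_n$. Let $s_n$ maximize

$$H_n(s)-\frac{|s-\sigma_n^*|}{n}\qquad\text{over }s\le\sigma_n.$$

Comparison with $s=\sigma_n^*$ gives $|s_n-\sigma_n^*|\le2nM_n$, so $s_n\le\sigma_n-1$. Comparison with $s=s_n+\tau$ then gives $H_n(s_n+\tau)-H_n(s_n)\le\tau/n$ for $0<\tau\le1$. Therefore

$$\frac1\tau\int_{s_n}^{s_n+\tau}\Big(\frac n6\|w_s\|_{L^2(B)}^2+V\Big)ds\le\frac Cn\qquad(0<\tau\le1).$$

Since $V$ is bounded, the averages of $\|w_s\|_{L^2(B)}^2$ are at most $C/n$. Letting $\tau\to0$ also gives $\|w_s(s_n)\|_{L^2(B)}^2\le C/n$ and $V(s_n)\le C/n$.

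The last two terms of $\mathcal N[w]$ contribute $O(\|w_s\|_{L^2(B)}+\|w\|_{L^2(B)})$ to $V$. By (4.2), we may replace $w$ by $b$ at a cost of $o(1)$. This proves (4.3) and (4.4). ∎

Let $t_n=e^{s_n}$, passing to a subsequence so that $t_n\downarrow0$. The data of $u-v$ at time $t_n$, rescaled to the unit ball, are $(h_n,k_n)$, where

$$k_n=t_n^{\alpha+1}\partial_t(u-v)(t_n\,\cdot,t_n)=b_s(s_n)-y\cdot\nabla h_n-\alpha h_n. \tag{4.5}$$

## 5. Extracting the solitons

**Lemma 7.** *We have $\|h_n\|_2\to0$. Suppose that $\mu_n^\alpha h_n(y_n+\mu_n\,\cdot)\rightharpoonup\psi\neq0$ in $\dot H^1$ along a subsequence. Then, along a further subsequence, $\mu_n\to0$ and $y_n\to\ell$, where $\ell$ and $\psi$ satisfy the hypotheses of Lemma 4.*

*Proof.* First let $\mu_n\le1$, let $y_n$ be bounded, and suppose that $\mu_n^\alpha h_n(y_n+\mu_n\cdot)\rightharpoonup\psi$, where $\psi$ may be zero. For $0\le\sigma\le1$ put

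$$b_n(\xi,\sigma)=\mu_n^\alpha b(y_n+\mu_n\xi,\ s_n+\mu_n\sigma),$$

and define $w_n$ from $w$ in the same way. By (4.3),

$$\sup_{0\le\sigma\le1}\|b_n(\sigma)-b_n(0)\|_2^2\le\frac1{\mu_n}\int_{s_n}^{s_n+\mu_n}\|b_s\|_2^2\,ds\to0 .$$

By Rellich's theorem, $b_n(\sigma)\to\psi$ in $L^2_{\rm loc}$, uniformly in $\sigma$. The same holds in $L^p_{\rm loc}$, since $b_n(\sigma)$ is bounded in $L^{2^*}$ and $p<2^*$. By (4.2), also $w_n(\sigma)\to\psi$ in $L^p_{\rm loc}$, uniformly in $\sigma$.

With $y=y_n+\mu_n\xi$ and spatial derivatives taken in $\xi$, equation (4.1) reads

$$\big(\partial_\sigma-2y\cdot\nabla-(d-1)\mu_n\big)\partial_\sigma w_n-\operatorname{div}(A(y)\nabla w_n)-\mu_ny\cdot\nabla w_n+\kappa\mu_n^2w_n=f(w_n).$$

Convergence in $L^p_{\rm loc}$ allows us to pass to the limit in distributions. The limit $\psi$ does not depend on $\sigma$, so we obtain two cases.

* If $(\mu_n,y_n)=(1,0)$, then $L\psi=f(\psi)$.
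* If $\mu_n\to0$ and $y_n\to\ell$, then $-\operatorname{div}(A(\ell)\nabla\psi)=f(\psi)$.

By the first case and Lemma 5, every weak limit point of $(h_n)$ in $H_0^1(B)$ is zero. Hence $\|h_n\|_2\to0$.

Now let $(\mu_n,y_n)$ be arbitrary and $\psi\ne0$. The rescaled function has $L^2$ norm $\|h_n\|_2/\mu_n$, which forces $\mu_n\to0$. Since $h_n$ is supported in $\overline B$, we must also have $\operatorname{dist}(y_n,B)=O(\mu_n)$. Thus $y_n\to\ell\in\overline B$ along a subsequence, and the second case applies. ∎

Apply (B) to $(h_n)$. By Lemmas 7 and 4, every profile satisfies $\|\nabla\psi^j\|_2\ge c_d$. So there are finitely many profiles, say $J\ge0$. Along a subsequence,

$$\mu_n^j\to0,\qquad y_n^j\to\ell_j\in B,\qquad \psi^j=Q^j_{\ell_j}(\cdot,0).$$

Write

$$h_n=\sum_{j=1}^J\psi_n^j+R_n,\qquad \psi_n^j=(\mu_n^j)^{-\alpha}\psi^j\Big(\frac{\cdot-y_n^j}{\mu_n^j}\Big).$$

For every bounded function $m$ that is continuous at $\ell_j$, dominated convergence gives

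$$\|(m-m(\ell_j))\nabla\psi_n^j\|_2\to0. \tag{5.1}$$

By orthogonality, $R_n$ and the $\psi_n^k$ with $k\neq j$ tend weakly to zero after the $j$-th rescaling. Use this, (5.1) with $m=\mathbf 1_BA$, and (3.3). We find

$$\langle h_n,h_n\rangle_A=\sum_{j=1}^J\|\psi^j\|_{2^*}^{2^*}+\langle R_n,R_n\rangle_A+o(1).$$

By (B), the sum equals $\|h_n\|_{2^*}^{2^*}+o(1)$. Hence (4.4) and Lemma 7 give

$$\langle R_n,R_n\rangle_A\to0. \tag{5.2}$$

Fix $\beta\in(0,1)$ larger than every $|\ell_j|$. Choose a smooth $\chi$ with $\chi=1$ for $|y|\ge\beta$ and $\chi(\ell_j)=0$ for all $j$, and put $g_n=\chi h_n$. By (5.2) and (1.3), $\nabla R_n\to0$ in $L^2(B_\beta)$. Together with (5.1) and $\|h_n\|_2\to0$, this gives

$$\nabla g_n=\chi\nabla R_n+o_{L^2}(1)=\nabla R_n+o_{L^2}(1).$$

Using also (4.3) and (4.5), we conclude that

$$h_n=\sum_{j=1}^J\psi_n^j+g_n+o_{\dot H^1}(1),\qquad k_n=-y\cdot\nabla h_n+o_{L^2}(1), \tag{5.3}$$

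$$\|g_n\|_2+\|\chi k_n+y\cdot\nabla g_n\|_2+\langle g_n,g_n\rangle_A\to0. \tag{5.4}$$

It remains to show that $g_n\to0$ in $\dot H^1$.

## 6. The remainder vanishes

Let $W_n$ be the free wave with $\vec W_n(1)=(g_n,\chi k_n)$. Its energy is bounded uniformly in $n$, and for $t\ge1$ it is supported in $|x|\le t$.

**Lemma 8.** *As $n\to\infty$,*

$$\sup_{t\ge1}\int(t-|x|)\,|\partial W_n|^2\,dx\to0\qquad\text{and}\qquad\|W_n\|_{S([1,\infty))}\to0 .$$

*Proof.* By (5.4), $\chi k_n+\operatorname{div}(xg_n)\to0$ in $L^2(B)$, and $L^2(B)\subset L^{2d/(d+2)}\subset\dot H^{-1}$. Since $\|xg_n\|_2\to0$, the data $\vec W_n(1)$ tend to zero in $L^2\times\dot H^{-1}$. The free flow preserves this norm, so

$$\sup_t\|W_n(t)\|_2\to0. \tag{6.1}$$

With $r=|x|$, put

$$\begin{aligned}
D_n(t)&=\int\big(t|\partial W_n|^2+2\,\partial_tW_n\,x\cdot\nabla W_n\big)dx\\
&=\int\big((t-r)|\partial W_n|^2+r(\partial_tW_n+\partial_rW_n)^2+r|\nabla_{\!\top}W_n|^2\big)dx .
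\end{aligned}$$

For $t\ge1$, all three terms in the last integral are nonnegative. Integration by parts, justified by mollifying the data, gives the dilation identity

$$D_n'=(d-1)\int\big(|\nabla W_n|^2-(\partial_tW_n)^2\big)dx=-(d-1)\frac d{dt}\int W_n\partial_tW_n\,dx .$$

By (5.4),

$$D_n(1)=\|\chi k_n+x\cdot\nabla g_n\|_2^2+\langle g_n,g_n\rangle_A\to0.$$

Hence (6.1) gives $\sup_{t\ge1}D_n(t)\to0$. This proves the first assertion.

For $t\ge1$ we also have $\|\nabla_{\!\top}W_n\|_2^2\le D_n$ and $\|\nabla W_n\|_{L^2(B_{1/2})}^2\le2D_n$. Hardy's inequality with a cutoff gives

$$\|W_n/r\|_2\le C\big(\|\nabla W_n\|_{L^2(B_{1/2})}+\|W_n\|_2\big).$$

Integrating (3.1) in $r$ and using the energy bound, we obtain

$$\|W_n(t)\|_{2^*}^{2^*}\le C\big(D_n(t)+\|W_n(t)\|_2^2\big)\to0\qquad\text{uniformly in }t\ge1 .$$

Since $d\le5$, we can fix $m$ with $2<m<p$. By (A), $W_n$ is bounded in $L^mL^\nu$. Interpolation between $L^mL^\nu$ and $L^\infty L^{2^*}$ gives $\|W_n\|_{S([1,\infty))}\to0$. ∎

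**End of the proof of the Theorem.** Let $\widehat W_n(x,t)=t_n^{-\alpha}W_n(x/t_n,t/t_n)$. At time $t_n$ its data agree with those of $u-v$ on $G=\{|x|>\beta t_n\}$. By Lemma 8, $\|\widehat W_n\|_{S([t_n,\delta])}\to0$. Lemma 1 on $[t_n,\delta]$ therefore gives

$$\|\partial(u-v-\widehat W_n)(\delta)\|_{L^2(\Omega_n)}\to0,\qquad \Omega_n=\{|x|>\delta-(1-\beta)t_n\}.$$

By (2.1), $\partial(u-v)(\delta)$ is a fixed $L^2$ function supported in $\overline{B_\delta}$. Its norm on $\Omega_n$ tends to zero. Hence

$$\|\partial\widehat W_n(\delta)\|_{L^2(\Omega_n)}\to0.$$

On the complement of $\Omega_n$, Lemma 8 gives

$$\|\partial\widehat W_n(\delta)\|_{L^2(\mathbb R^d\setminus\Omega_n)}^2\le\frac1{1-\beta}\,\sup_{t\ge1}\int(t-|x|)|\partial W_n|^2dx\to0 .$$

By conservation of the linear energy, $\|\nabla g_n\|_2\le\|\partial\widehat W_n(\delta)\|_2\to0$.

Now (5.3), together with (5.1) for $m(y)=\mathbf 1_B(y)\,y$, yields

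$$(h_n,k_n)=\sum_{j=1}^J\big(\psi_n^j,\ -\ell_j\cdot\nabla\psi_n^j\big)+o_{\mathcal H}(1).$$

Set $\lambda_n^j=t_n\mu_n^j$ and $c_n^j=t_ny_n^j$. These parameters are orthogonal and have the stated limits, and $|c_n^j|<\beta t_n$ after discarding finitely many $n$. Since $\partial_tQ_\ell=-\ell\cdot\nabla Q_\ell$ and $\vec v(t_n)\to\vec v_0$ in $\mathcal H$, scaling back gives (1.2).

Finally, suppose $J=0$. Then $(\vec u-\vec v)(t_n)\to0$ in $\mathcal H$, and Lemma 1 with $G=\mathbb R^d$ gives $\|u-v\|_{S([t_n,\delta])}\to0$. Thus $u=v\in S((0,\delta))$, which contradicts $0\in\mathcal S$. So $J\ge1$. ∎
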